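\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hu}{\widehat u}
\newcommand{\TTBA}{\textnormal{\scshape TTBA}}

\title{A Randomized Two-Branch Method for Strong Stationarity\\
in Optimal Control of the Obstacle Problem}
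\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a function-space method that computes strongly stationary points, and
hence Bouligand-stationary (B-stationary) points, in the optimal control of the
obstacle problem. Each iteration draws one of two complementarity branches and
a threshold, and then solves a strongly convex subproblem inexactly. A control
that passes the stationarity tests at all thresholds up to a tolerance
$\varepsilon$ is found after $O(\varepsilon^{-2})$ iterations in expectation,
with a constant that does not depend on the mesh. When the tolerance and the
mesh size tend to zero, at any relative speed, the outputs are relatively
compact and all their accumulation points are strongly stationary for the
continuous problem. No assumption is made on the biactive set, the free
boundary, or second derivatives. The result covers variational inequalities on
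polyhedric sets with unconstrained controls of dense range, and the obstacle
problem with constant control bounds $u_a<0<u_b$.
\end{abstract}

\section{Introduction}

Our subject is the optimal control problem
\begin{equation}\tag{P}\label{prob}
\begin{aligned}
\min_{y,\,u}\quad & j(y)+\tfrac\alpha2|u|^2\\
\text{s.t.}\quad & u\in U,\quad y\in K,\\
& \ip{Ay-Bu-f}{z-y}\ge0\qquad\forall z\in K,
\end{aligned}
\end{equation}
where the state $y$ and the control $u$ lie in Hilbert spaces, $A$ is linear and
coercive, $j$ is smooth, and $K$ and $U$ are closed and convex. The model case
is the obstacle problem, in which $y\in H_0^1(\Omega)$, $u\in L^2(\Omega)$,
$A=-\Delta$, and $K=\{y\mid y\ge\psi\}$. This is the standard example of a
mathematical program with complementarity constraints in function space
\cite{Barbu,Mignot,MignotPuel,Surowiec}.

In the model case the constraint reads $0\le y-\psi\perp\xi\ge0$, where
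$\xi=-\Delta y-u-f$ is the contact force. On the biactive set both quantities
vanish, and either may become positive. A discretization with $m$ biactive
nodes therefore has $2^m$ branches through the current point, and the
continuous problem typically has infinitely many.

We seek strongly stationary points. Mignot and Puel \cite{Mignot,MignotPuel}
proved that minimizers are strongly stationary when the control is
unconstrained. Wachsmuth \cite{Wachsmuth14} extended this to control bounds
satisfying a sign condition, and showed that it can fail without that
condition. Strong stationarity excludes all first-order descent directions.
The weaker notions of C- and M-stationarity do not.

The classical numerical approach smooths, relaxes, or penalizes the
complementarity condition
\cite{Barbu,HintKopacka,SchielaWachsmuth,HintLobhardTber}. Limits of
stationary points of the approximate problems satisfy variants of
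C-stationarity. Strong stationarity is obtained under further hypotheses on
the sequence or on its limit.

A second approach eliminates the state and applies nonsmooth optimization.
Bundle and trust-region methods of this kind reach stationarity in the sense of
Clarke or of a related generalized derivative
\cite{HertleinUlbrich,RaulsUlbrich,ChristofEtAl}. The descent method of
Hinterm\"uller and Surowiec \cite{HintSurowiec} uses directional derivatives,
and its convergence theory needs additional assumptions along the iteration.

In finite dimensions, active-set methods do reach B-stationarity
\cite{FukushimaTseng,Kirches,NurkanovicLeyffer}. The method of Hu, Liu, Zeng,
and Zhang \cite{HLZZ} does so by sampling branches and treating small
complementarity pairs as biactive. Applied to \eqref{prob}, these results
concern one fixed mesh. They do not survive refinement, because even strict
local minimizers of approximating problems can converge to a point with a
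descent direction (Example~\ref{ex}). Finite element theory shows that certain
discrete minimizers converge \cite{MeyerThoma}, but does not say how to find
them. The following question has thus remained open, as far as we know. Is
there a method with convex subproblems and a mesh-independent polynomial
iteration bound whose limits are always strongly stationary for the continuous
problem?

Our starting point is the idea of \cite{HLZZ}: sample a branch, use a threshold
to expose branches that become compatible only in the limit, and solve the
branch problem inexactly. Two changes are needed in function space. First, a
success probability of $2^{-m}$ is useless as $m\to\infty$, so we keep only two
branches. One moves the state and the other moves the contact force. Such
complementary pairs of branches underlie the optimality proof of
\cite{MignotPuel} and the $\mathcal Q$-stationarity of Benko and Gfrerer
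\cite{BenkoGfrerer}. Second, we impose the threshold through a penalty weight
$\rho$, as in elastic-mode methods \cite{AnitescuEtAl,HintLobhardTber}, but we
draw $\rho$ at random and keep returning to small values of it. The new
ingredient is a stationarity test that is imposed at all scales $\rho$ at once.
Failing it yields descent, and passing it is preserved under limits.

This answers the question affirmatively. Theorem~\ref{thm:complexity} bounds
the expected number of iterations by $O(\varepsilon^{-2})$, which is the order
of gradient descent for smooth nonconvex problems. Corollary~\ref{cor:work}
bounds the total work by $O(\varepsilon^{-3}\log(1/\varepsilon))$ obstacle and
linear solves. Theorem~\ref{thm:limit} shows that the outputs accumulate only
at strongly stationary points, also under simultaneous mesh refinement. The
rate is an essential part of the claim, since an exhaustive search over a dense
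set of controls would also converge.

Section~\ref{sec:geometry} reduces strong stationarity to two branch
conditions. Section~\ref{sec:method} presents the method and its complexity.
Section~\ref{sec:convergence} analyzes the limits, and
Section~\ref{sec:conclusion} states what is left open.

\section{Branch Geometry and Strong Stationarity}\label{sec:geometry}

Let $V$ and $H$ be real Hilbert spaces with norms $\|\cdot\|$ and $|\cdot|$. We
write $\|\cdot\|_*$ for the norm of $V^*$, $\ip\cdot\cdot$ for the duality
pairing, and $R:V\to V^*$ for the Riesz map. The space $H$ is identified with
its dual. Thus bounded operators $A:V\to V^*$ and $B:H\to V^*$ have adjoints
$A^*:V\to V^*$ and $B^*:V\to H$. For a function $v$ we put
$v^\pm=\max\{\pm v,0\}$.

\subsection{Setting and critical cone}

The first assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The operators $A$ and $B$ are linear and bounded, and $\ip{Av}{v}\ge\|v\|^2$
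for all $v\in V$. The sets $K\subseteq V$ and $U\subseteq H$ are nonempty,
closed, and convex. Moreover, $f\in V^*$, $\alpha>0$, and $j:V\to\R$ is bounded
below and has an $L$-Lipschitz derivative, where $L>0$.
\end{assumption}

A coercivity constant other than one is absorbed by rescaling the norm of $V$.
By the Lions--Stampacchia theorem, each $u\in H$ has a unique state $S(u)$. We
minimize $J(u):=j(S(u))+\frac\alpha2|u|^2$ over $U$. With a control $u$ we
always associate
\[
y:=S(u),\qquad \xi:=Ay-Bu-f,\qquad g:=j'(y),
\]
so that
\begin{equation}\label{eq:vi}
\ip{\xi}{z-y}\ge0\qquad\forall z\in K.
\end{equation}
A gradient step of length $1/L$ on $j$ gives the standard bound
\begin{equation}\label{eq:gbound}
\|g\|_*^2\le2L\bigl(j(y)-\inf j\bigr).
\end{equation}

The tangent cone $T$ is the closure of $\{t(z-y)\mid t\ge0,\ z\in K\}$, and
the critical cone is $\cK:=\{v\in T\mid\ip\xi v=0\}$. The set $K$ is
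\emph{polyhedric} if, whenever $y\in K$ and $\xi$ satisfy \eqref{eq:vi}, the cone
$\cK$ is the closure of
\[
\{t(z-y)\mid t\ge0,\ z\in K,\ \ip{\xi}{z-y}=0\}.
\]
Obstacle sets in $H_0^1(\Omega)$ are polyhedric \cite{Mignot,Wachsmuth19}.

\subsection{Strong stationarity and B-stationarity}

For an adjoint state $p\in V$, define the control
\[
\hu(p):=\proj_U(-B^*p/\alpha).
\]

\begin{definition}\label{def:strong}
A control $u\in U$ is strongly stationary if some $p\in V$ satisfies
\[
u=\hu(p),\qquad p\in\cK,\qquad \ip{g-A^*p}{v}\ge0\quad\forall v\in\cK.
\]
\end{definition}

For polyhedric $K$ this implies B-stationarity, that is, $J'(u;u'-u)\ge0$ for
all $u'\in U$. Indeed, Mignot \cite{Mignot} showed that $S$ is directionally
differentiable and that $v=S'(u;h)$ is the element of $\cK$ with
$\ip{Av-Bh}{v'-v}\ge0$ for all $v'\in\cK$. Taking $v'=v+p$ gives
$\ip gv\ge\ip{Av}{p}\ge\ip{Bh}{p}$. Hence $J'(u;h)\ge(\alpha u+B^*p,h)_H$, which
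is nonnegative for $h=u'-u$ because $u=\hu(p)$.

\subsection{Two-branch characterization of strong stationarity}

The \emph{state branch} at $u$ fixes $\xi$ and lets the state range over the
face $\{z\in K\mid\ip{\xi}{z-y}=0\}$. The \emph{force branch} fixes $y$ and lets
$\xi$ range over all functionals satisfying \eqref{eq:vi}. Each branch has its
own adjoint state, which leads to the system
\begin{equation}\label{eq:two}
\begin{gathered}
u=\hu(p)=\hu(q),\qquad q\in\cK,\\
\ip{g-A^*p}{z-y}\ge0\qquad\text{for all }z\in K\text{ with }\ip{\xi}{z-y}=0.
\end{gathered}
\end{equation}
These two branches suffice in the following situations.

\begin{assumption}\label{ass:structure}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $K$ is polyhedric, $U=H$, and $B$ is compact with dense range.
\item $\Omega\subset\R^d$ is open and bounded, $V=H_0^1(\Omega)$,
$H=L^2(\Omega)$, and $B$ is the natural embedding. Moreover,
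$K=\{z\in V\mid z\ge\psi\text{ a.e.}\}$ for a measurable $\psi$, and
$U=\{u\mid u_a\le u\le u_b\text{ a.e.}\}$ for constants
$-\infty\le u_a<0<u_b\le\infty$.
\end{enumerate}
\end{assumption}

In case (b), too, $K$ is polyhedric and $B$ is compact.

\begin{proposition}\label{prop:two}
Under Assumption~\ref{ass:structure}, a control $u\in U$ is strongly stationary
if and only if \eqref{eq:two} holds for some $p,q\in V$.
\end{proposition}

\begin{proof}
Strong stationarity gives \eqref{eq:two} with $q=p$. Conversely, let
\eqref{eq:two} hold. By polyhedricity, its last line extends to
$\ip{g-A^*p}{v}\ge0$ for all $v\in\cK$. It remains to show that $p\in\cK$. In
case (a) we have $B^*p=B^*q$ and $B^*$ is injective, so $p=q\in\cK$.

Consider case (b). Nonnegative functions in $V$ belong to $T$, so $\xi$ is
nonnegative on them. Write $q=\lim_k t_k(z_k-y)$ with $t_k\ge0$ and $z_k\in K$.
Since $\min\{z_k,y\}\in K$ and truncation is continuous in $H_0^1(\Omega)$,
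\[
-q^-=\lim_k t_k\bigl(\min\{z_k,y\}-y\bigr)\in T.
\]
Thus $\ip{\xi}{q^-}$ is both nonpositive and nonnegative. Together with
$\ip\xi q=0$, this gives $\ip{\xi}{q^\pm}=0$.

Fix a real number $\tau$ with $0<\tau\le\alpha\min\{-u_a,u_b\}$. From
$\hu(p)=\hu(q)$ we get $\min\{p^\pm,\tau\}=\min\{q^\pm,\tau\}$. For $M\ge\tau$,
the functions $w_\pm:=\min\{p^\pm,M\}$ therefore satisfy
$0\le w_\pm\le(M/\tau)q^\pm$. It follows that $\ip{\xi}{w_\pm}=0$ and
\[
w_+-w_-=w_++\bigl(\tfrac M\tau q^--w_-\bigr)+\tfrac M\tau(-q^-)\in T.
\]
Hence $w_+-w_-\in\cK$. These functions converge to $p$ in $V$ as $M\to\infty$,
and $\cK$ is closed.
\end{proof}

\section{Thresholded Two-Branch Method}\label{sec:method}

Only Assumption~\ref{ass:basic} is used in this section. The results therefore
apply to the continuous problem and to each of its discretizations.

\subsection{Thresholded branch subproblems}

Fix $u\in U$ and $\rho>0$. For $p\in V$, define
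\begin{align*}
c(p)&:=\max_{v\in U}\Bigl\{\tfrac\alpha2\bigl(|u|^2-|v|^2\bigr)
      +\ip{B(u-v)}{p}\Bigr\},\\
s(p)&:=\max_{z\in K}\Bigl\{\ip{A^*p-g-\rho\xi}{z-y}-L\|z-y\|^2\Bigr\}.
\end{align*}
Both maximands are strongly concave. Their maximizers are $\hu(p)$ and
\[
z(p):=\proj_K\Bigl(y+\tfrac1{2L}R^{-1}(A^*p-g-\rho\xi)\Bigr).
\]
Up to affine changes, $c$ and $s$ are conjugates of strongly convex functions.
They are thus convex and differentiable, with
\begin{equation}\label{eq:grad}
c'(p)=B\bigl(u-\hu(p)\bigr),\qquad s'(p)=A\bigl(z(p)-y\bigr).
\end{equation}
The maximands vanish at $v=u$ and $z=y$, so
\begin{equation}\label{eq:lower}
c(p)\ge\tfrac\alpha2|u-\hu(p)|^2,\qquad s(p)\ge0.
\end{equation}

The subproblems for the state branch and the force branch minimize,
respectively,
\begin{align*}
E_1(p)&:=c(p)+\frac{\|p\|^2}{2\rho}+s(p),\\
E_2(p)&:=c(p)+\frac{\|p\|^2}{2\rho}+\ip\xi p
\qquad\text{if }p\in\rho(K-y),
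\end{align*}
where $E_2(p):=+\infty$ for all other $p$. Both functions are $(1/\rho)$-strongly
convex and attain their minima. By \eqref{eq:vi} and \eqref{eq:lower}, each is a
sum of three nonnegative terms.

The number $1/\rho$ acts as a threshold. For the obstacle problem, the term
$\rho\xi$ in $s$ lets the state leave the obstacle where the force is of order
$1/\rho$ or less. The constraint in $E_2$ reads $p\ge-\rho(y-\psi)$, so it treats
points with a gap of that order as being in contact. Put
\[
\rho_i:=4L\,2^i\quad(i=0,1,\ldots),\qquad \kappa(u):=2+\|g\|_*^2.
\]

\begin{definition}\label{def:eps}
Let $0<\varepsilon\le\rho_0^{-1/2}$. A control $u\in U$ is
$\varepsilon$-strongly stationary if $\min E_1\le\kappa(u)/\rho$ and
$\min E_2\le\kappa(u)/\rho$ for \emph{every} scale $\rho=\rho_i\le\varepsilon^{-2}$.
\end{definition}

Write $\kappa=\kappa(u)$. At each such scale the definition provides $p,q\in V$
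with
\begin{equation}\label{eq:cert}
\begin{gathered}
\|p\|^2,\ \|q\|^2\le2\kappa,\qquad
|u-\hu(p)|^2,\ |u-\hu(q)|^2\le\frac{2\kappa}{\alpha\rho},\\
\ip{g-A^*p+\rho\xi}{z-y}+L\|z-y\|^2\ge-\frac\kappa\rho\qquad\forall z\in K,\\
y+q/\rho\in K,\qquad 0\le\ip\xi q\le\frac\kappa\rho.
\end{gathered}
\end{equation}
This is an approximate form of \eqref{eq:two}. If $K=V$ and $U=H$, the largest
scale gives $|\nabla J(u)|=O(\varepsilon)$. In general the smaller scales are
needed as well.

\begin{example}\label{ex}
Let $V=H=U=\R$, $A=B=\alpha=L=1$, $f=0$, $K=[0,\infty)$, and
$j(y)=\frac12(y-1)^2$. Then $J(u)=\frac12(u^+-1)^2+\frac12u^2$ and
$J'(0;1)=-1$, so $u=0$ is not B-stationary.

If $K$ is replaced by $[1/n,\infty)$, then $u=0$ is a strict local minimizer for
every $n$. Thus exact stationarity for approximating problems does not imply
stationarity in the limit.

A test at a single growing scale fails for a similar reason. At $u=-2/\rho$ we
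have $E_1(0)=E_2(0)=2/\rho^2\le\kappa(u)/\rho$ for $\rho\ge4$, although these
controls tend to $0$. The fixed scale $\rho=32$ does detect the descent. At $u=0$
it gives
\[
E_1(p)\ge\tfrac12p^2+\tfrac14\bigl((1+p)^+\bigr)^2\ge\tfrac16>\tfrac{3}{32}
=\kappa(0)/\rho\qquad\forall p\in\R.
\]
\end{example}

\subsection{Penalty majorant and descent}

The next lemma bounds the cost of leaving the feasible set. Its first step is a
standard a posteriori estimate for variational inequalities.

\begin{lemma}\label{lem:majorant}
Let $u,v\in U$, $z\in K$, $\eta\in V^*$, and $\rho\ge4L$. Put
\[
r:=Az-Bv-f-\eta,\qquad \gamma:=\sup_{z'\in K}\ip{\eta}{z-z'}.
\]
Then
\begin{equation}\label{eq:majorant}
J(v)\le J(u)+m+\frac\rho2\|r\|_*^2+\frac{\|g\|_*^2}{\rho},
\end{equation}
where $m:=\frac\alpha2(|v|^2-|u|^2)+\ip{g}{z-y}+L\|z-y\|^2+\rho\gamma$.
\end{lemma}

\begin{proof}
Let $e:=z-S(v)$ and $\xi_v:=AS(v)-Bv-f$. Then $Ae=r+\eta-\xi_v$. We have
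$\ip{\xi_v}{e}\ge0$ by \eqref{eq:vi} at $v$, and $\ip\eta e\le\gamma$. Coercivity
gives $\|e\|^2\le\|r\|_*\|e\|+\gamma$, and hence
\begin{equation}\label{eq:error}
\|e\|^2\le\|r\|_*^2+2\gamma.
\end{equation}
Since $S(v)-y=(z-y)-e$ and $j'$ is $L$-Lipschitz,
\[
j(S(v))\le j(y)+\ip{g}{z-y}+L\|z-y\|^2+\|g\|_*\|e\|+L\|e\|^2.
\]
By Young's inequality and $L\le\rho/4$, the last two terms sum to at most
$\|g\|_*^2/\rho+\frac\rho2\|e\|^2$. Inserting \eqref{eq:error} proves
\eqref{eq:majorant}.
\end{proof}

An approximate solution of either subproblem now yields a descent estimate.
Below, $\partial$ is the convex subdifferential.

\begin{lemma}\label{lem:descent}
Let $u\in U$, $\rho\ge4L$, $b\in\{1,2\}$, $p\in V$, and $w\in\partial E_b(p)$.
Then
\[
J(\hu(p))\le J(u)-E_b(p)+\frac\rho2\|w\|_*^2+\frac{\|g\|_*^2}{\rho}.
\]
In particular, if $\|w\|_*\le1/\rho$ and $E_b(p)>\kappa(u)/\rho$, then
$J(\hu(p))<J(u)-1/\rho$.
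\end{lemma}

\begin{proof}
Put $v:=\hu(p)$. The definition of $c$ gives
\begin{equation}\label{eq:cid}
\tfrac\alpha2(|v|^2-|u|^2)=-c(p)+\ip{B(u-v)}{p}.
\end{equation}
We choose $z$ and $\eta$ in Lemma~\ref{lem:majorant} so that
\begin{equation}\label{eq:claim}
r=w-\frac{Rp}{\rho},\qquad m=-E_b(p)+\frac{\|p\|^2}{2\rho}+\ip rp.
\end{equation}

For $b=1$, take $z:=z(p)$ and $\eta:=\xi$. Then $r=A(z-y)+B(u-v)$, which equals
$w-Rp/\rho$ by \eqref{eq:grad}. By \eqref{eq:vi} we have $\gamma=\ip{\xi}{z-y}$,
so the definition of $s$ gives
\[
\ip{g}{z-y}+L\|z-y\|^2+\rho\gamma=-s(p)+\ip{A(z-y)}{p}.
\]
Adding \eqref{eq:cid} yields $m=-c(p)-s(p)+\ip rp$, which is \eqref{eq:claim}.

For $b=2$, take $z:=y$ and $\eta:=\xi+B(u-v)+Rp/\rho-w$. Then
$r=\xi+B(u-v)-\eta=w-Rp/\rho$. The inclusion $w\in\partial E_2(p)$ means that
$p\in\rho(K-y)$ and $\ip{\eta}{q-p}\ge0$ for all $q\in\rho(K-y)$. Hence
$\rho\gamma=-\ip\eta p$. With \eqref{eq:cid},
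\[
m=-c(p)+\ip{B(u-v)-\eta}{p}=-c(p)-\ip\xi p+\ip rp,
\]
which is again \eqref{eq:claim}.

In both cases, completing the square gives
\[
m+\frac\rho2\|r\|_*^2=-E_b(p)+\frac\rho2\Bigl\|r+\frac{Rp}\rho\Bigr\|_*^2
=-E_b(p)+\frac\rho2\|w\|_*^2.
\]
Now \eqref{eq:majorant} proves the first claim. Under the hypotheses of the
second claim, $J$ decreases by more than
$(\kappa(u)-\|g\|_*^2-\frac12)/\rho=3/(2\rho)$.
\end{proof}

Taking $w=0$ shows that every global minimizer is $\varepsilon$-strongly
stationary for every admissible $\varepsilon$.

\subsection{\TTBA{}: Thresholded Two-Branch Algorithm}

Given $\varepsilon$, let $N$ be the largest integer with
$\rho_N\le\varepsilon^{-2}$. A \emph{label} is a pair
$(b,i)\in\{1,2\}\times\{0,\ldots,N\}$. Labels are drawn independently, with
probabilities
\begin{equation}\label{eq:pi}
\pi_{b,i}:=\frac{2^i}{2(2^{N+1}-1)}>2^{\,i-N-2}.
\end{equation}
A small scale is drawn rarely, but it gives a proportionally larger decrease
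when its test fails. We fix a deterministic routine which, given $(u,b,\rho)$,
returns a point $p$ having a subgradient $w\in\partial E_b(p)$ with
$\|w\|_*\le1/\rho$. One such routine is described in Corollary~\ref{cor:work}.

\begin{algorithm}[htbp]
\caption{Thresholded Two-Branch Algorithm (\TTBA{})}\label{alg}
\begin{algorithmic}[1]
\Require control $u^0\in U$ and tolerance $0<\varepsilon\le\rho_0^{-1/2}$
\State Set $\cT\gets\varnothing$ \Comment{labels that have passed at the current control}
\For{$k=0,1,2,\ldots$}
  \State Draw a label $(b,i)$ according to \eqref{eq:pi}
  \State Apply the routine to $(u^k,b,\rho_i)$, obtaining $p$
  \If{$E_b(p)>\kappa(u^k)/\rho_i$} \Comment{the label fails}
    \State Set $u^{k+1}\gets\hu(p)$ and $\cT\gets\varnothing$
  \Else \Comment{the label passes}
    \State Set $u^{k+1}\gets u^k$ and $\cT\gets\cT\cup\{(b,i)\}$
    \If{$\cT$ contains all labels}
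      \State \Return $u^k$
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:complexity}
Let $\Delta:=J(u^0)-\inf j$. Algorithm~\ref{alg} terminates almost surely, and
its expected number of iterations is at most
\[
4\Bigl(\Delta+\frac1L\Bigr)\varepsilon^{-2}.
\]
Its output $u$ is always $\varepsilon$-strongly stationary and satisfies
$J(u)\le J(u^0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent}, $J(u^k)$ is nonincreasing. At termination every
label has passed at the returned control, which gives
Definition~\ref{def:eps}.

Since the routine is deterministic, whether a label passes depends only on the
label and the current control. Let $k_*$ be the first index at which all labels
would pass. The algorithm cannot stop before iteration $k_*$. Let
$\mathcal F_k$ be generated by the draws preceding iteration $k$. On the event
$\{k<k_*\}\in\mathcal F_k$, some label $(b,i)$ fails at $u^k$. By
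Lemma~\ref{lem:descent} and \eqref{eq:pi}, on this event
\[
\mathbb E\bigl[J(u^k)-J(u^{k+1})\mid\mathcal F_k\bigr]
\ge\frac{\pi_{b,i}}{\rho_i}\ge\frac1{4\rho_N}.
\]
The total decrease is at most $\Delta$. Taking expectations and summing over $k$
gives $\mathbb E k_*\le4\rho_N\Delta$.

From iteration $k_*$ on, the control does not change. The algorithm stops at the
latest when each label has been drawn once more. The expected time for this is
at most
\[
\sum_{b,i}\frac1{\pi_{b,i}}<2\sum_{i=0}^N2^{N+2-i}<2^{N+4}=\frac{4\rho_N}{L}.
\]
Adding the two bounds and using $\rho_N\le\varepsilon^{-2}$ completes the proof.
\end{proof}

By an \emph{elementary operation} we mean one application of $S$, $j'$, $A$, $B$,
their adjoints, $R^{\pm1}$, $\proj_U$, or $\proj_K$. In the model case, $S$ and
$\proj_K$ are obstacle solves and $R^{-1}$ is a Poisson solve.

\begin{corollary}\label{cor:work}
Algorithm~\ref{alg} can be implemented with an expected number of
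$O(\varepsilon^{-3}\log(2+1/\varepsilon))$ elementary operations and inner
products. The constant depends only on $\alpha$, $L$, and upper bounds for
$\|A\|$, $\|B\|$, and $\Delta$.
\end{corollary}

\begin{proof}
Each $E_b$ is a smooth $(1/\rho)$-strongly convex function $\phi$, restricted to
$V$ or to $\rho(K-y)$. By \eqref{eq:grad}, $\phi'$ is Lipschitz with constant
\[
\Lambda:=\frac{\|B\|^2}{\alpha}+\frac{\|A\|^2}{2L}+\frac1{\rho_0}.
\]
One projected gradient step costs $O(1)$ operations. By \eqref{eq:vi},
\eqref{eq:gbound}, and $J(u)\le J(u^0)$,
\[
0\le E_b(0)\le\frac\alpha2|u|^2+\frac{\|g\|_*^2}{4L}\le\Delta.
\]
Start the accelerated projected gradient method at $0$. After $t$ steps its
objective gap is at most $2\Delta(1-(\Lambda\rho)^{-1/2})^t$
\cite[Theorem~10.42]{Beck}; the proof there is valid in any Hilbert space. So
$O(\sqrt\rho\log(2+\rho))$ steps give a feasible $\bar p$ with gap at most
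$\delta:=1/(8\Lambda\rho^2)$.

Let $p$ result from one further projected gradient step of length $1/\Lambda$.
Then $\frac\Lambda2\|p-\bar p\|^2\le\delta$, and
\[
w:=\phi'(p)-\phi'(\bar p)+\Lambda R(\bar p-p)\in\partial E_b(p).
\]
Hence $\|w\|_*\le2\Lambda\|p-\bar p\|\le\sqrt{8\Lambda\delta}=1/\rho$. Since
$\rho\le\varepsilon^{-2}$, the claim follows from Theorem~\ref{thm:complexity}.
\end{proof}

\section{Convergence Analysis}\label{sec:convergence}

We now let the tolerance tend to zero and allow the discretization to change at
the same time. Let $V_n\subseteq V$ be closed subspaces, and let
$K_n\subseteq V_n$ be nonempty, closed, and convex. Problem $(\mathrm P_n)$ is
\eqref{prob} with $(V_n,K_n)$ in place of $(V,K)$. Its state map and objective
are denoted by $S_n$ and $J_n$. It satisfies Assumption~\ref{ass:basic} with the
same constants. The control space need not be discretized, because every trial
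control has the form $\hu(p)$ with $p\in V_n$.

\begin{assumption}\label{ass:mosco}
The sets $K_n$ converge to $K$ in the sense of Mosco \cite{Mosco}:
\begin{enumerate}[label=(M\arabic*)]
\item every $z\in K$ is the strong limit of some sequence $z_n\in K_n$;
\item every weak cluster point of a sequence $z_n\in K_n$ belongs to $K$.
\end{enumerate}
\end{assumption}

This includes the undiscretized case $V_n=V$, $K_n=K$. It also includes the
usual piecewise linear finite element approximations of the obstacle problem
\cite{Glowinski}.

\begin{theorem}\label{thm:limit}
Let $B$ be compact and let Assumption~\ref{ass:mosco} hold. Let $u_n\in U$ be
$\varepsilon_n$-strongly stationary for $(\mathrm P_n)$, where
$\varepsilon_n\to0$ and $\sup_nJ_n(u_n)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\{u_n\}$ is relatively compact in $H$.
\item Every accumulation point satisfies the two-branch system \eqref{eq:two}
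for \eqref{prob}.
\item Under Assumption~\ref{ass:structure}, every accumulation point is strongly
stationary, and hence B-stationary, for \eqref{prob}.
\end{enumerate}
\end{theorem}

The proof uses the largest scale to obtain compactness. It then takes two
limits, first $n\to\infty$ at a fixed scale and afterwards $\rho\to\infty$. This
order is possible only because every scale has been tested.

Put $y_n:=S_n(u_n)$, $\xi_n:=Ay_n-Bu_n-f\in V^*$, and $g_n:=j'(y_n)\in V^*$.
Restriction to $V_n$ does not increase dual norms. By \eqref{eq:gbound}, the
values of $\kappa$ at $u_n$ in $(\mathrm P_n)$ are therefore bounded by a constant
$\bar\kappa$. Whenever $\rho_i\le\varepsilon_n^{-2}$, we let
$p_{n,i},q_{n,i}\in V_n$ satisfy \eqref{eq:cert} for $(\mathrm P_n)$ at the scale
$\rho_i$, with $\bar\kappa$ in place of $\kappa$. Since $B^*$ is compact and
$\proj_U$ is nonexpansive,
\begin{equation}\label{eq:compact}
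p_k\rightharpoonup p\ \text{ in }V\quad\Longrightarrow\quad
\hu(p_k)\to\hu(p)\ \text{ in }H.
\end{equation}

\begin{lemma}\label{lem:compact}
Under the hypotheses of Theorem~\ref{thm:limit}, $\{u_n\}$ is relatively compact.
\end{lemma}

\begin{proof}
Let $i_n$ be the largest index with $\rho_{i_n}\le\varepsilon_n^{-2}$. Then
$\rho_{i_n}\to\infty$. By \eqref{eq:cert}, the points $p_{n,i_n}$ are bounded in
$V$ and $|u_n-\hu(p_{n,i_n})|\to0$. Bounded sequences in $V$ have weakly
convergent subsequences, so \eqref{eq:compact} applies.
\end{proof}

The next fact is classical \cite{Mosco}. We include its short proof.

\begin{lemma}\label{lem:states}
Let Assumption~\ref{ass:mosco} hold, and let $u_n\to u$ in $H$. Then
$y_n\to y$ in $V$, and $\xi_n\to\xi$ and $g_n\to g$ in $V^*$, where $y,\xi,g$ are
associated with $u$ in \eqref{prob}.
\end{lemma}

\begin{proof}
By (M1), choose $z_n\in K_n$ with $z_n\to y$. Then
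$\zeta_n:=Az_n-Bu_n-f\to\xi$. Coercivity and the variational inequality for $y_n$
give
\[
\|y_n-z_n\|^2\le\ip{\xi_n-\zeta_n}{y_n-z_n}\le-\ip{\zeta_n}{y_n-z_n}.
\]
Thus $\{y_n\}$ is bounded. Its weak cluster points lie in $K$ by (M2). In view of
\eqref{eq:vi}, the right-hand side has nonpositive limit superior. Hence
$y_n\to y$, and the other limits follow by continuity.
\end{proof}

\begin{lemma}\label{lem:scale}
Under the hypotheses of Theorem~\ref{thm:limit}, let $u$ be an accumulation point
of $\{u_n\}$. For every $i\ge0$ there are $p_i,q_i\in V$ that satisfy
\eqref{eq:cert} for \eqref{prob} at $u$, with $\rho=\rho_i$ and $\kappa=\bar\kappa$.
\end{lemma}

\begin{proof}
Fix $i$. The points $p_{n,i}$ and $q_{n,i}$ are defined for large $n$ and are
bounded. Pass to a subsequence along which $u_n\to u$,
$p_{n,i}\rightharpoonup p_i$, and $q_{n,i}\rightharpoonup q_i$. Assumption~\ref{ass:mosco}
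remains valid along it, so Lemma~\ref{lem:states} applies.

The first line of \eqref{eq:cert} passes to the limit by weak lower
semicontinuity of the norm and \eqref{eq:compact}. For the second line, take
$z\in K$ and choose $z_n\in K_n$ with $z_n\to z$. Then
\[
\ip{g_n-A^*p_{n,i}+\rho_i\xi_n}{z_n-y_n}+L\|z_n-y_n\|^2\ge-\bar\kappa/\rho_i.
\]
Because $\rho_i$ is fixed, the first argument of the pairing converges weakly.
The second converges strongly, so the inequality holds in the limit. For the
third line, $y_n+q_{n,i}/\rho_i\in K_n$ and (M2) give $y+q_i/\rho_i\in K$.
Finally, $\ip{\xi_n}{q_{n,i}}\to\ip{\xi}{q_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Part (i) is Lemma~\ref{lem:compact}. For (ii), let $u$ be an accumulation point,
and take $p_i,q_i$ from Lemma~\ref{lem:scale}. These points are bounded
uniformly in $i$. Along a subsequence, $p_i\rightharpoonup p$ and
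$q_i\rightharpoonup q$. Since $\rho_i\to\infty$, the first line of
\eqref{eq:cert} and \eqref{eq:compact} give $u=\hu(p)=\hu(q)$.

Each $q_i$ lies in $\rho_i(K-y)\subseteq T$. The cone $T$ is closed and convex,
hence weakly closed, so $q\in T$. Moreover,
$0\le\ip{\xi}{q_i}\le\bar\kappa/\rho_i$ gives $\ip\xi q=0$. Thus $q\in\cK$.

Now let $z\in K$ satisfy $\ip{\xi}{z-y}=0$. The term containing $\rho_i\xi$
vanishes from the second line of \eqref{eq:cert}. Letting $i\to\infty$ gives
\[
\ip{g-A^*p}{z-y}+L\|z-y\|^2\ge0.
\]
Replace $z$ by $y+t(z-y)$ with $0<t\le1$, divide by $t$, and let $t\downarrow0$.
This proves the last line of \eqref{eq:two}, and hence (ii). Part (iii) follows
from Proposition~\ref{prop:two}.
\end{proof}

\begin{corollary}\label{cor:main}
Let Assumptions~\ref{ass:structure} and~\ref{ass:mosco} hold. Fix $u^0\in U$ and
tolerances $\varepsilon_n\to0$ in $(0,\rho_0^{-1/2}]$. Let $u_n$ be the output of
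Algorithm~\ref{alg} applied to $(\mathrm P_n)$ with input $(u^0,\varepsilon_n)$.
The expected number of iterations of the $n$th run is $O(\varepsilon_n^{-2})$,
uniformly in $n$. With probability one, $\{u_n\}$ is relatively compact and all
its accumulation points are strongly stationary for \eqref{prob}.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:states}, applied to the constant sequence $u^0$, gives
$J_n(u^0)\to J(u^0)$. Theorem~\ref{thm:complexity} then yields the uniform
iteration bound and $\sup_nJ_n(u_n)<\infty$. Almost surely all of the countably
many runs terminate, and Theorem~\ref{thm:limit} applies to their outputs.
\end{proof}

\begin{remark}
No relation between $\varepsilon_n$ and the mesh size is required. Randomness
affects the running time and which point is found, but never the validity of the
certificate \eqref{eq:cert}. The weights \eqref{eq:pi} serve to remove the factor
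$\log(1/\varepsilon)$ that a sweep through all labels would add to the bound in
Theorem~\ref{thm:complexity}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Thresholded branch sampling extends to optimal control of the obstacle problem
once the branches are reduced to two and the threshold is tested at all scales.
The resulting method solves only strongly convex subproblems and needs
$O(\varepsilon^{-2})$ iterations in expectation on every mesh. Its outputs
accumulate at strongly stationary points of the continuous problem.

The analysis has three limits. For a general convex set $U$, or for controls
without dense range, we obtain only the two-branch system \eqref{eq:two}. Strong
stationarity can fail at minimizers in that generality \cite{Wachsmuth14}, and
we do not prove B-stationarity there. For sets $K$ that are not polyhedric,
curvature terms appear that the two branches do not detect. Finally, the results
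concern accumulation points, and we do not prove convergence of the whole
sequence. The method has not been tested numerically.

\begin{thebibliography}{99}
\small
\bibitem{AnitescuEtAl} M.~Anitescu, P.~Tseng, and S.~J. Wright.
Elastic-mode algorithms for mathematical programs with equilibrium constraints:
global convergence and stationarity properties. \emph{Math. Program.}, 110, 2007.

\bibitem{Barbu} V.~Barbu. \emph{Optimal Control of Variational Inequalities}.
Pitman, 1984.

\bibitem{Beck} A.~Beck. \emph{First-Order Methods in Optimization}. SIAM, 2017.

\bibitem{BenkoGfrerer} M.~Benko and H.~Gfrerer. On estimating the regular normal
cone to constraint systems and stationarity conditions. \emph{Optimization}, 66,
2017.

\bibitem{ChristofEtAl} C.~Christof, J.~C. De los Reyes, and C.~Meyer. A nonsmooth
trust-region method for locally Lipschitz functions with application to
optimization problems constrained by variational inequalities.
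\emph{SIAM J. Optim.}, 30, 2020.

\bibitem{FukushimaTseng} M.~Fukushima and P.~Tseng. An implementable active-set
algorithm for computing a B-stationary point of a mathematical program with
linear complementarity constraints. \emph{SIAM J. Optim.}, 12, 2002. Erratum:
17, 2007.

\bibitem{Glowinski} R.~Glowinski. \emph{Numerical Methods for Nonlinear
Variational Problems}. Springer, 1984.

\bibitem{HertleinUlbrich} L.~Hertlein and M.~Ulbrich. An inexact bundle algorithm
for nonconvex nonsmooth minimization in Hilbert space.
\emph{SIAM J. Control Optim.}, 57, 2019.

\bibitem{HintKopacka} M.~Hinterm\"uller and I.~Kopacka. Mathematical programs with
complementarity constraints in function space: C- and strong stationarity and a
path-following algorithm. \emph{SIAM J. Optim.}, 20, 2009.

\bibitem{HintLobhardTber} M.~Hinterm\"uller, C.~L\"obhard, and M.~H. Tber. An
$\ell_1$-penalty scheme for the optimal control of elliptic variational
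inequalities. In \emph{Numerical Analysis and Optimization}. Springer, 2015.

\bibitem{HintSurowiec} M.~Hinterm\"uller and T.~Surowiec. A bundle-free implicit
programming approach for a class of elliptic MPECs in function space.
\emph{Math. Program.}, 160, 2016.

\bibitem{HLZZ} Z.~Hu, X.~Liu, S.~Zeng, and J.~Zhang. Randomized branch methods
with inexact subproblems for Bouligand stationarity in linear and quadratic
programs with complementarity constraints. arXiv preprint, September 2026.

\bibitem{Kirches} C.~Kirches, J.~Larson, S.~Leyffer, and P.~Manns. Sequential
linearization method for bound-constrained mathematical programs with
complementarity constraints. \emph{SIAM J. Optim.}, 32, 2022.

\bibitem{MeyerThoma} C.~Meyer and O.~Thoma. A priori finite element error analysis
for optimal control of the obstacle problem. \emph{SIAM J. Numer. Anal.}, 51, 2013.

\bibitem{Mignot} F.~Mignot. Contr\^ole dans les in\'equations variationelles
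elliptiques. \emph{J. Funct. Anal.}, 22, 1976.

\bibitem{MignotPuel} F.~Mignot and J.-P. Puel. Optimal control in some variational
inequalities. \emph{SIAM J. Control Optim.}, 22, 1984.

\bibitem{Mosco} U.~Mosco. Convergence of convex sets and of solutions of
variational inequalities. \emph{Adv. Math.}, 3, 1969.

\bibitem{NurkanovicLeyffer} A.~Nurkanovi\'c and S.~Leyffer. A globally convergent
method for computing B-stationary points of mathematical programs with
equilibrium constraints. arXiv preprint, 2025.

\bibitem{RaulsUlbrich} A.-T. Rauls and S.~Ulbrich. Computation of a Bouligand
generalized derivative for the solution operator of the obstacle problem.
\emph{SIAM J. Control Optim.}, 57, 2019.

\bibitem{SchielaWachsmuth} A.~Schiela and D.~Wachsmuth. Convergence analysis of
smoothing methods for optimal control of stationary variational inequalities with
control constraints. \emph{ESAIM Math. Model. Numer. Anal.}, 47, 2013.

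\bibitem{Surowiec} T.~M. Surowiec. Numerical optimization methods for the optimal
control of elliptic variational inequalities. In \emph{Frontiers in
PDE-Constrained Optimization}. Springer, 2018.

\bibitem{Wachsmuth14} G.~Wachsmuth. Strong stationarity for optimal control of the
obstacle problem with control constraints. \emph{SIAM J. Optim.}, 24, 2014.

\bibitem{Wachsmuth19} G.~Wachsmuth. A guided tour of polyhedric sets.
\emph{J. Convex Anal.}, 26, 2019.
\end{thebibliography}

\end{document}
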